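# A short proof of the universality of power-of-$d$ load balancing in server pools

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee, Borst, van Leeuwaarden and Whiting proved that, in a system of $N$ server pools, joining the least loaded of $d(N)$ random pools is asymptotically equivalent to joining the least loaded of all pools, provided $d(N)$ grows fast enough. We prove their universality theorem in one page, by bounding the distance between the two systems with a single counter. The proof gives an explicit error bound of order $(N/d)\log d$. The identity behind it also gives short, complete proofs of their fluid limit and both of their diffusion limits.

## 1. Results and earlier proofs

There are $N$ pools, each of capacity $B\in\{1,2,\dots,\infty\}$. Tasks arrive as a Poisson process of rate $\Lambda$, and every task present leaves at rate 1. The policy JSQ($d$) samples $d\le N$ pools uniformly, with or without replacement, and sends the arriving task to a least loaded sampled pool. The task is lost if that pool is full. JSQ is the case $d=N$ without replacement. The initial state may be random.

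Let $Q_k(t)$ be the number of pools with at least $k$ tasks, so $Q_k=0$ for $k>B$. Write $\|y\|_T=\sup_{t\le T}|y(t)|$. In asymptotic statements $T$ is fixed and arbitrary, $N\to\infty$, and $\Lambda/N\to\lambda\in(0,\infty)$ with $\lambda\le B$. Put $K=\lfloor\lambda\rfloor$ and $f=\lambda-K$. "Whp" means with probability tending to 1.

**Theorem 1 (universality).** *For any $N,d,B,\Lambda$ and any common initial state, the processes $Q$ of JSQ($d$) and $Q^*$ of JSQ can be coupled so that, for all $T$,*
$$
\mathbb E\,\sup_{k\ge1}\frac{\|Q_k-Q_k^*\|_T}{k}\;\le\;\frac Nd\,\log\Big(1+\frac{\Lambda T}{N}\,d\Big).\tag{1}
$$
*In particular, the policies are $g(N)$-alike, meaning that $\|Q_k-Q_k^*\|_T=o_P(g(N))$ for every $k$, in each of these cases:*

*(i) $g$ is of order $N$ and $d\to\infty$;*

*(ii) $g=o(N)$ and $d\big/\big(\frac Ng\log\frac Ng\big)\to\infty$.*

Let $S$ be the set of nonincreasing sequences $q=(q_k)_{k\ge1}$ in $[0,1]$ that vanish beyond $B$, with the product topology. For $q\in S$ put
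$$
m=\inf\{i\ge0:q_{i+1}<1\},\qquad p_{m-1}(q)=\min\{1,\;m(1-q_{m+1})/\lambda\},\qquad p_m(q)=1-p_{m-1}(q).
$$
All other $p_i(q)$ are zero. If $m=\infty$, all of them are zero.

**Theorem 2 (fluid limit).** *Suppose $d\to\infty$ and $Q(0)/N\to q(0)\in S$ in probability. Then $\|Q_k/N-q_k\|_T\to0$ in probability for every $k$, where $q$ is the unique $S$-valued solution of*
$$
q_k(t)=q_k(0)+\lambda\int_0^tp_{k-1}(q)\,ds-k\int_0^t(q_k-q_{k+1})\,ds,\qquad 1\le k\le B.\tag{2}
$$

Below, $W$ is a standard Brownian motion independent of the limiting initial state.

**Theorem 3 (diffusion limits).** *Suppose $d/(\sqrt N\log N)\to\infty$ and $N-Q_k(0)=o_P(\sqrt N)$ for all $k<\lambda$.*

*(a) Let $f>0$ and $\xi^N=(Q_{K+1}-\Lambda+KN)/\sqrt N$. Assume $\xi^N(0)\Rightarrow\xi(0)$ and $Q_{K+2}(0)=0$ whp. Then $\|Q_{K+2}\|_T=0$ whp, and $\xi^N\Rightarrow\xi$, where*
$$d\xi=-\xi\,dt+\sqrt{2\lambda}\,dW.$$

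*(b) Let $f=0$ and $(KN-\Lambda)/\sqrt N\to\beta\in\mathbb R$. Assume $Q_{J+1}(0)=0$ for a fixed integer $J$ with $\min(K+1,B)\le J\le B$. Put*
$$z^N=(z^N_K,\dots,z^N_J)=(N-Q_K,\,Q_{K+1},\dots,Q_J)/\sqrt N,$$
*and assume $z^N(0)\Rightarrow z(0)$. Then $\|Q_{J+1}\|_T=0$ whp, and $z^N\Rightarrow z$, the unique solution of*
$$
\begin{aligned}
z_K(t)&=z_K(0)+\sqrt{2K}\,W(t)+\beta t-\int_0^t(z_K+Kz_{K+1})\,ds+V(t),\\
z_k(t)&=z_k(0)-k\int_0^t(z_k-z_{k+1})\,ds+\mathbf 1_{\{k=K+1\}}V(t),\qquad K<k\le J.
\end{aligned}\tag{3}
$$
*Here $z_{J+1}=0$, $z_K\ge0$, and $V$ is nondecreasing, starts at 0, and increases only when $z_K=0$.*

*In both cases, $\|N-Q_k\|_T=o_P(\sqrt N)$ for all $k<\lambda$.*

### What was known

Statements (i) and (ii) are Theorem 3.1 of Mukherjee, Borst, van Leeuwaarden and Whiting [1]. The limit theorems are their Theorems 2.1, 2.3 and 2.4. I read their "$g=O(N)$" in (i) as "of order $N$", as their proof does. I have also corrected a misprinted "$\ge$" in their condition on $V$.

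The only proof of the universality theorem that I know is the one in [1]; see also the survey [2]. It uses:

- an auxiliary class of policies CJSQ($n$) and a hybrid policy JSQ($n,d$);
- a coupling of departures that sorts the tasks into three colours;
- two separate pathwise comparisons;
- a tuned cutoff $n(N)$.

The fluid limit in [1] then uses the averaging method of Hunt and Kurtz [3] on an infinite-dimensional space. The two diffusion limits are proved separately, one by regenerative estimates and the other by adapting Eschenfeldt and Gamarnik [4].

Later work describes such fluid limits by Skorokhod reflection. For single-server queues, see Budhiraja, Friedlander and Wu [5], and Bhamidi, Budhiraja and Dewaskar [6], who also reprove the single-server diffusion limit without coupling. For server pools, Goldsztajn, Borst and van Leeuwaarden [7] prove a fluid limit, with uniqueness, for a generalization of JSQ. They use reflection maps and a uniqueness theorem for Kolmogorov backward equations. These results do not compare JSQ($d$) with JSQ on a general scale $g$.

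### What is new

The main contribution is the proof in Section 2. It compares JSQ($d$) directly with JSQ, by one induction and a one-line moment estimate. It needs no auxiliary policy, colouring or cutoff. To my knowledge, the finite-$N$ bound (1) and the matching lower bound in Section 5 are also new.

Sections 3 and 4 derive all three limits from one linear equation with one-dimensional reflections. No result of [1] or of any other load-balancing paper is used.

Several ideas are borrowed. Comparing partial sums of the $Q_k$ within a band of width proportional to $k$ comes from [1, Lemma 4.2], where the band is fixed. The lower bound in Lemma 4 is a form of the classical optimality of JSQ [8, 9]. The moment calculation is the one used for Morris's approximate counter [10]. The use of reflection follows [4–7].

## 2. Proof of Theorem 1

### An identity

For pool loads $X_1,\dots,X_N$ and $k\ge0$, define
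$$
D_k=\sum_j(k-X_j)^+=\sum_{i=1}^k(N-Q_i),\qquad R_k=\sum_jX_j\mathbf 1_{\{X_j\le k\}}.
$$
Thus $D_k$ is the number of tasks needed to fill every pool to level $k$. The number of tasks whose departure would raise $D_k$ is $R_k\in[0,kN]$.

For every integer $x\ge0$ we have $x\mathbf 1_{\{x\le k\}}=k(k+1-x)^+-(k+1)(k-x)^+$. Summing over the pools gives
$$
R_k=kD_{k+1}-(k+1)D_k=k(N-Q_{k+1})-D_k.\tag{4}
$$

### The coupling

In each system, keep the pools ranked $0,\dots,N-1$ from least to most loaded. Stars refer to JSQ.

*Arrivals* occur at the same times in both systems. JSQ uses rank 0. JSQ($d$) uses the smallest of its $d$ sampled ranks, say $\rho$. The successive values of $\rho$ are i.i.d., and under either sampling rule
$$
\mathbb P(\rho\ge a)\le(1-a/N)^d\le e^{-ad/N},\qquad a=0,\dots,N.\tag{5}
$$
For $k\le B$, an arrival lowers $D_k$ by one exactly when $\rho<N-Q_k$. It lowers $D_k^*$ by one exactly when $D_k^*>0$.

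*Departures* are driven by independent rate-one Poisson clocks $\ell=1,2,\dots$, shared by the two systems. In each system, list the tasks pool by pool in order of rank. When clock $\ell$ rings, remove the $\ell$th task, if there is one. Every task then leaves at rate 1, as required. The ring raises $D_k$ by one exactly when $\ell\le R_k$, and it raises $D_k^*$ by one exactly when $\ell\le R_k^*$.

*The counter* $Z$ starts at 0 and increases by one at each arrival with $\rho>Z$.

**Lemma 4.** *At all times, $0\le D_k-D_k^*\le kZ$ for all $k\ge 0$.*

*Proof.* Put $E_k=D_k-D_k^*$, which is initially 0, and use induction over events. Since $E_0=0$ and $E_k=E_B$ for $k>B$, it suffices to treat $1\le k\le B$. An event changes the integer $E_k$ by at most one, and $Z$ never decreases. So an inequality can fail only if it was an equality just before the event.

*Departure.* By (4), $R_k-R_k^*=kE_{k+1}-(k+1)E_k$.

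- If $E_k=0$, then $R_k\ge R_k^*$, because $E_{k+1}\ge0$. So $E_k$ cannot fall.
- If $E_k=kZ$, then $R_k\le R_k^*$, because $E_{k+1}\le(k+1)Z$. So $E_k$ cannot rise.

*Arrival.*

- If $E_k=0$ and $D_k$ falls, then $D_k^*=D_k>0$. So $D_k^*$ falls too.
- If $E_k=kZ$ and $D_k^*$ falls, then $D_k^*>0$. Hence $kZ<D_k\le k(N-Q_k)$, which gives $Z<N-Q_k$. Either $\rho\le Z$ and $D_k$ falls too, or $\rho>Z$ and $Z$ rises.

In every case the inequalities are preserved. ∎

### The counter is small

Since $Q_k^*-Q_k=E_k-E_{k-1}$, the lemma gives $\|Q_k-Q_k^*\|_T\le kZ(T)$ for all $k$.

Put $\theta=d/N$. By (5), an arrival that finds $Z=z$ increases $e^{\theta Z}$ on average by at most
$$
e^{-\theta(z+1)}\big(e^{\theta(z+1)}-e^{\theta z}\big)=1-e^{-\theta}\le\theta .
$$
Hence $\mathbb E\,e^{\theta Z(T)}\le1+\theta\Lambda T$, and Jensen's inequality gives (1).

Finally, put $a=N/g$ and take a constant $C\ge\Lambda T/N$. The right side of (1), divided by $g$, is at most $(a/d)\log(1+Cd)$. In case (i), $a$ is bounded, so this tends to 0. In case (ii), $a\to\infty$ and $d/(a\log a)\to\infty$, so
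$$
\frac ad\log(1+Cd)\le\frac{a\log a}{d}+\frac ad\log\Big(1+C\,\frac da\Big)\longrightarrow0.
$$
Markov's inequality completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

We use Skorokhod's one-dimensional lemma [11, §§13.5 and 14.2]. Let $y$ be càdlàg with $y(0)\ge0$. There is exactly one nondecreasing càdlàg $u$ with $u(0)=0$ such that $x=y+u\ge0$ and $\int\mathbf 1_{\{x>0\}}\,du=0$. It is
$$
u(t)=\Psi y(t):=\sup_{s\le t}\,(-y(s))^+ .
$$
Clearly $\|\Psi y-\Psi\tilde y\|_t\le\|y-\tilde y\|_t$, and $\Psi$ does not increase the Lipschitz constant of a path.

### The equation for JSQ

Consider JSQ, dropping the stars, and let $1\le k\le B$. The process $D_k$ rises at rate $R_k$ and falls at every arrival that finds it positive. Let $U_k$ count the arrivals that find $D_k=0$. Then
$$
D_k=Y_k+U_k,\qquad Y_k(t)=D_k(0)+\int_0^t(R_k-\Lambda)\,ds+M_k(t),\qquad U_k=\Psi Y_k.\tag{6}
$$
The last equality is Skorokhod's lemma. The martingale $M_k$ is the compensated count of departures that raise $D_k$, minus the compensated count of all arrivals. It has jumps $\pm1$, and
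$$
\langle M_k\rangle(t)=\int_0^t(R_k+\Lambda)\,ds\le(kN+\Lambda)t.\tag{7}
$$

### Passing to the limit

By Theorem 1(i), it suffices to prove Theorem 2 for JSQ. By (7) and Doob's inequality, $\|M_k\|_T/N\to0$ in probability. So, by (6), each $D_k/N$ is within $o_P(1)$ of a uniformly bounded, uniformly Lipschitz family of paths on $[0,T]$.

Hence $Q/N$ is tight. By (4), (6) and the continuity of $\Psi$, every subsequential limit $q$ satisfies
$$
x_k=y_k+\Psi y_k,\qquad 1\le k\le B,\tag{8}
$$
where
$$
x_k=\sum_{i=1}^k(1-q_i),\qquad y_k(t)=x_k(0)+\int_0^t(r_k-\lambda)\,ds,
$$
$$
r_k=kx_{k+1}-(k+1)x_k=\sum_{i=1}^k i(q_i-q_{i+1}).
$$
It remains to show that (8) is equivalent to (2) and has at most one $S$-valued solution. Solutions of either system have Lipschitz coordinates. Write $u_k=x_k-y_k$.

### Equivalence of (2) and (8)

We have $x_k=0$ exactly when $k\le m$. Also $r_k=0$ for $k<m$, and $r_m=m(1-q_{m+1})$. Therefore
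$$\lambda(1-p_0-\dots-p_{k-1})=(\lambda-r_k)^+\mathbf 1_{\{x_k=0\}}.$$
Summing the first $k$ equations of (2) now shows that (2) is equivalent to
$$
u_k'=(\lambda-r_k)^+\mathbf 1_{\{x_k=0\}}\quad\text{a.e.},\qquad 1\le k\le B.\tag{9}
$$
By Skorokhod's lemma, (9) implies (8).

Conversely, (8) gives $u_k'\ge0$ a.e., and $u_k'=0$ on $\{x_k>0\}$. Almost everywhere on $\{x_k=0\}$ we have $x_k'=0$, that is, $u_k'=\lambda-r_k$. This is (9).

### Uniqueness

Take two solutions with the same initial state, and put $w_k=|x_k-\tilde x_k|\le k$. Where $w_k>0$, the larger of $x_k,\tilde x_k$ is positive, so only the smaller can be pushed up by reflection. Where $w_k=0$, we have $w_k'=0$ a.e. Thus, for $k\le B$,
$$
w_k'\le kw_{k+1}-(k+1)w_k\quad\text{a.e.}
$$
Let $\delta_k=\sup_{t\ge0}e^{-t}w_k(t)\le k$. Integrating gives
$$
w_k(t)\le\int_0^te^{-(k+1)(t-s)}\,k\,\delta_{k+1}e^s\,ds,\qquad\text{so}\qquad\delta_k\le\frac k{k+2}\,\delta_{k+1}.
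$$
If $B<\infty$, then $\delta_{B+1}=\delta_B$. This forces $\delta_B=0$, and then every $\delta_k=0$. If $B=\infty$, the sequence $\delta_k/(k(k+1))$ is nonnegative, nondecreasing and tends to 0, so it vanishes. ∎

## 4. Proof of Theorem 3

We use the martingale central limit theorem [12, Theorem 7.1.4] in the following form. Let $M^N$ be square-integrable martingales starting at 0, with jumps bounded by constants that tend to 0. If $\langle M^N\rangle$ is continuous and $\langle M^N\rangle(t)\to\sigma^2t$ in probability for each $t$, then $M^N\Rightarrow\sigma W$.

These hypotheses survive conditioning on time-zero events whose probabilities are bounded away from 0. So the convergence holds jointly with any weakly convergent initial data, and $W$ is independent of their limit.

In both cases of the theorem, $Q(0)/N\to q^\circ=(1,\dots,1,f,0,\dots)$ in probability, with $K$ ones. At $q^\circ$ we have $x_k=0$ and $r_k\le\lambda$ for $k\le K$, while $r_k=\lambda$ for $k\ge\lambda$. So the constant path $q^\circ$ solves (8), and Theorem 2 gives
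$$
\|Q_k/N-q_k^\circ\|_T\to0\quad\text{in probability, for all }k.\tag{10}
$$

**Step 1: high levels receive nothing.** Fix $c\in(f,1)$. By (10), $\|Q_{K+1}\|_T\le cN$ whp. By (5), while $Q_{K+1}\le cN$, an arrival is sent to a pool with more than $K$ tasks with probability at most $c^d$. Since $\Lambda Tc^d\to0$, whp there is no such arrival in $[0,T]$. This proves the claims about $Q_{K+2}$ in (a) and $Q_{J+1}$ in (b).

The other claims are on the scale $\sqrt N$. By Theorem 1(ii), we may assume from now on that the policy is JSQ. For JSQ, Step 1 says that whp $U_k(T)=0$ for all $k>K$.

**Step 2: the noise.** By (7), (10) and the martingale central limit theorem, each $M_k/\sqrt N$ converges to a Brownian motion with variance parameter $r_k(q^\circ)+\lambda$. For $k=\lceil\lambda\rceil$ this parameter is $2\lambda$.

**Step 3: low levels stay full.** Since $R_k\le kN$, equation (6) and the formula for $\Psi$ give
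$$
\|D_k\|_T\le D_k(0)+\sup_{s\le t\le T}\big[M_k(t)-M_k(s)-(\Lambda-kN)(t-s)\big].\tag{11}
$$
Let $k<\lambda$, so that $(\Lambda-kN)/N\to\lambda-k>0$.

- Whp the bracket is negative whenever $t-s>N^{-1/4}$, because $\|M_k\|_T=O_P(\sqrt N)$.
- Its supremum over $t-s\le N^{-1/4}$ is $o_P(\sqrt N)$, because $M_k/\sqrt N$ has a continuous limit.

Hence $\|N-Q_k\|_T\le\|D_k\|_T=o_P(\sqrt N)$.

**Step 4: case (a).** Here $K+1\le B$. Put
$$\eta=\frac{(K+1)N-D_{K+1}-\Lambda}{\sqrt N}=\xi^N-\frac{D_K}{\sqrt N}.$$
By Step 3, $\|\eta-\xi^N\|_T\to0$ in probability. Whp $Q_{K+2}$ and $U_{K+1}$ vanish on $[0,T]$. Then (4) and (6), with $k=K+1$, read
$$
\eta(t)=\eta(0)-\int_0^t\eta\,ds-M_{K+1}(t)/\sqrt N .
$$
The solution of this linear equation depends continuously on the initial value and the driving path. Step 2 and the continuous mapping theorem give (a).

**Step 5: case (b).** By Step 3, we may redefine $z_K^N$ as $D_K/\sqrt N$. Take (6) for $k=K$, and differences of consecutive equations (6) for $K<k\le J$. Using (4), we get
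$$
\begin{aligned}
D_K(t)&=D_K(0)+M_K(t)+(KN-\Lambda)t-\int_0^t(D_K+KQ_{K+1})\,ds+U_K(t),\\
Q_k(t)&=Q_k(0)-(M_k-M_{k-1})(t)-k\int_0^t(Q_k-Q_{k+1})\,ds+U_{k-1}(t)-U_k(t).
\end{aligned}
$$
Whp $Q_{J+1}$ and all $U_k$ with $k>K$ vanish on $[0,T]$.

For $k>K$, the martingale $M_k-M_{k-1}$ is the compensated count of departures from pools with exactly $k$ tasks. Its variance at time $T$ is $k\,\mathbb E\int_0^T(Q_k-Q_{k+1})\,ds$, which is $o(N)$ by (10) and bounded convergence. By Doob's inequality, $\|M_k-M_{k-1}\|_T=o_P(\sqrt N)$.

Thus (3), and whp also the last display divided by $\sqrt N$, have the form
$$
z=h+v\,\Psi h_K,\qquad h(t)=b(t)+\int_0^tAz\,ds.\tag{12}
$$
The constant matrix $A$ and vector $v$ are the same in both. The input $b$ collects the initial values, the noise and the term linear in $t$. By Step 2 and the estimate just made, the input of the $N$th system converges weakly to the continuous input of (3).

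Write $F(b,z)$ for the right side of the first equation in (12). Since $\Psi$ is Lipschitz,
$$
\|F(b,z)-F(\tilde b,\tilde z)\|_t\le C\|b-\tilde b\|_t+C\int_0^t\|z-\tilde z\|_s\,ds .
$$
By Picard iteration and Gronwall's inequality, (12) has a unique solution, and $b\mapsto z$ is Lipschitz for $\|\cdot\|_T$. The continuous mapping theorem gives (b). ∎

## 5. The order of the bound is sharp

This section is not needed for Theorems 1–3.

**Proposition 5.** *Let $B=1$ and $\Lambda=N$, and start with all pools full. Suppose $d\to\infty$ and $d\le N^{1-\varepsilon}$ for a fixed $\varepsilon\in(0,1)$. Then, under any coupling and for every $T>0$, whp*
$$\|Q_1-Q_1^*\|_T\ge\frac\varepsilon8\,\frac Nd\log d .$$

*Proof.* Put $H=\varepsilon N\log d/(4d)=o(N)$. For large $N$, integers $0\le a\le H$, and either sampling rule,
$$
\mathbb P(\rho\ge a)\ge\Big(1-\frac a{N-d}\Big)^d\ge e^{-4Hd/N}=d^{-\varepsilon}.
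$$
So, under JSQ($d$), the drift of $D_1$ at such a value $a$ is
$$N\,\mathbb P(\rho\ge a)-a\ge Nd^{-\varepsilon}/2.$$
By optional stopping, the first time $\tau$ at which $D_1\ge H$ satisfies $\mathbb E\tau\le2(H+1)d^\varepsilon/N$. This bound is $o(1)$. It is also $o(H^2/N)$, because $d^\varepsilon\le N/d=o(H)$.

Choose deterministic times $t_N$ with $\mathbb E\tau\ll t_N\ll\min(1,H^2/N)$. Then $\tau\le t_N\le T$ whp. For JSQ, (11) with $k=1$, together with (7) and Doob's inequality, gives
$$\|D_1^*\|_{t_N}\le2\|M_1\|_{t_N}=O_P(\sqrt{Nt_N})=o_P(H).$$
Hence $D_1(\tau)-D_1^*(\tau)\ge H/2$ whp. ∎

In particular, $d\sim C\sqrt N\log N$ does not guarantee $\sqrt N$-alikeness for any constant $C>0$. An argument for $d=o(\sqrt N\log N)$ is sketched at the end of Section 8 of [1].

## References

1. D. Mukherjee, S. C. Borst, J. S. H. van Leeuwaarden, P. A. Whiting, Asymptotic optimality of power-of-$d$ load balancing in large-scale systems, *Math. Oper. Res.* 45 (2020), 1535–1571. Numbering follows arXiv:1612.00722 (December 2016).
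2. M. van der Boor, S. C. Borst, J. S. H. van Leeuwaarden, D. Mukherjee, Scalable load balancing in networked systems: a survey of recent advances, *SIAM Review* 64 (2022); arXiv:1806.05444.
3. P. J. Hunt, T. G. Kurtz, Large loss networks, *Stochastic Process. Appl.* 53 (1994), 363–378.
4. P. Eschenfeldt, D. Gamarnik, Join the shortest queue with many servers. The heavy-traffic asymptotics, *Math. Oper. Res.* 43 (2018), 867–886.
5. A. Budhiraja, E. Friedlander, R. Wu, Many-server asymptotics for join-the-shortest-queue: large deviations and rare events, arXiv:1904.04938.
6. S. Bhamidi, A. Budhiraja, M. Dewaskar, Near equilibrium fluctuations for supermarket models with growing choices, *Ann. Appl. Probab.* 32 (2022); arXiv:2006.03621.
7. D. Goldsztajn, S. C. Borst, J. S. H. van Leeuwaarden, Utility maximizing load balancing policies, arXiv:2112.08958.
8. R. Menich, R. F. Serfozo, Optimality of routing and servicing in dependent parallel processing systems, *Queueing Systems* 9 (1991), 403–418.
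9. P. D. Sparaggis, D. Towsley, C. G. Cassandras, Extremal properties of the shortest/longest non-full queue policies in finite-capacity systems with state-dependent service rates, *J. Appl. Probab.* 30 (1993), 223–236.
10. R. Morris, Counting large numbers of events in small registers, *Comm. ACM* 21 (1978), 840–842.
11. W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
12. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
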